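\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\foX}{\mathfrak{X}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Smoothing and lifting Enriques surfaces]
{Smoothing and lifting normal crossing Enriques surfaces in characteristic two: a short proof}
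\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's theorem that nonsmooth d-semistable Enriques surfaces in characteristic two are smoothable and lift to characteristic zero. It rests on the residue theorem and two flatness statements, and does not use the minus-one theorem. We also correct the statement: for a nonprojective surface, the smoothing must be allowed to be an algebraic space.
\end{abstract}

\maketitle

\section*{Introduction}

Enriques surfaces in characteristic two are hard to deform for two reasons. The surface may be obstructed, and so may its line bundles. Schr\"oer \cite{Sch} dealt with both problems for surfaces with normal crossings. The point of this paper is that neither obstruction has to be removed. Each amounts to at most one equation, and it is enough to know that this equation is nonzero modulo the maximal ideal of the base.

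Let $X$ be a proper scheme over a field $k$. By a \emph{family} we mean a proper flat $Y$ over an integral local noetherian ring $A$ with residue field $k$, whose closed fiber is $X$. It is a \emph{lifting} if $A$ has characteristic zero, and a \emph{smoothing} if the generic fiber is smooth.

\begin{main}
Let $X$ be a nonsmooth d-semistable normal crossing Enriques surface over a field of characteristic two.
\begin{enumerate}
\item[(i)] If $X$ is projective, which holds whenever it has no triple points, there is a projective family that is both a lifting and a smoothing.
\item[(ii)] In all cases, $X$ has a lifting that is a scheme and a smoothing that is an algebraic space.
\end{enumerate}
\end{main}

This is Theorem 7.1 of \cite{Sch}, with one difference. There the smoothing is asserted to be a scheme for nonprojective $X$ as well. That assertion is false, and Section \ref{sec:example} gives a counterexample with two components. The argument in \cite{Sch} performs elementary modifications on the total space of a smoothing, and these can lead out of the category of schemes. The example is not used in the proof of the Theorem.

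Over the complex numbers, the surfaces in question go back to Kulikov \cite{Kul}. Friedman \cite{Fri} smoothed their K3 counterparts, and Kawamata and Namikawa \cite{KN} recast his result in logarithmic terms. Nakkajima \cite{Nak} studied liftings of simple normal crossing K3 surfaces, and of Enriques surfaces in odd characteristic. Smooth Enriques surfaces in characteristic two were lifted by Liedtke \cite{Lie} and by Ekedahl, Hyland and Shepherd-Barron \cite{EHS}. Bernasconi and Posva \cite{BP} construct equisingular liftings of projective $F$-split semi-log canonical surfaces with $K\equiv 0$. We use none of these smoothing or lifting theorems.

From \cite{Sch} we keep the logarithmic framework and the coarse description of the surfaces, which we prove again. Three things change. First, for surfaces with triple points, one application of Riemann--Roch shows that the obstruction group vanishes. In \cite{Sch} this depends on the minus-one theorem of Miranda and Morrison \cite{MM}. Second, the versal log deformation ring is always flat over $W[[T]]$, where $W$ is a Cohen ring of $k$. So obstructed surfaces need not be moved into unobstructed ones through explicit families. Third, every line bundle extends after a finite flat base change, by an argument known for smooth Enriques surfaces \cite{EHS,Lie}. This replaces the search for a polarization with a good Hodge class. The division into classical, ordinary and supersingular surfaces never appears. For nonprojective surfaces, and only for them, we also use Ferrand's pinching theorem, basic rigid geometry and Artin's contraction theorem.

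\section{The shape of a normal crossing Enriques surface}
\label{sec:shape}

\begin{definition}
A \emph{normal crossing Enriques surface} is a proper $k$-scheme $X$, \'etale locally isomorphic to $x_1\cdots x_l=0$ in $\mathbb{A}^3$ with $1\leq l\leq 3$, such that $H^0(\O_X)=k$, $\chi(\O_X)=1$, and $\omega_X$ is numerically trivial. It is \emph{d-semistable} if $\shT^1_X=\mathcal{E}xt^1(\Omega^1_X,\O_X)$ is isomorphic to $\O_D$, where $D$ is the reduced singular locus.
\end{definition}

Throughout, $X$ is such a surface, nonsmooth and d-semistable, and $k$ has characteristic two. We say that $X$ has \emph{type III} if it has triple points ($l=3$), and \emph{type II} otherwise. In Sections \ref{sec:shape}--\ref{sec:residues} the field $k$ is algebraically closed.

Let $\nu\colon S\to X$ be the normalization, with connected components $S_1,\ldots,S_n$. Put $C=\nu^{-1}(D)$ and $C_i=C\cap S_i$. Then $S$ is smooth and projective, $C$ is a nodal curve, $\nu^*\omega_X=\omega_S(C)$, and there is an exact sequence
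\begin{equation}\label{conductor}
0\lra\O_X\lra\O_S\oplus\O_D\lra\O_C\lra 0.
\end{equation}
Line bundles on $S$ and $D$ that become isomorphic on $C$ glue to a line bundle on $X$.

The normalization of $C$ is an \'etale double covering of that of $D$. Its involution sends each irreducible component $\Gamma\subset C$ to a component $\Gamma'$. Let $\shN_\Gamma$ be the normal bundle of the map from the normalization of $\Gamma$ to $S$. The pullback of $\shT^1_X$ to this normalization is
\begin{equation}\label{T1}
\shN_\Gamma\otimes\shN_{\Gamma'}\otimes\O(\text{points over triple points}),
\end{equation}
as one reads off from the local equation (see \cite{Fri}, \S\S1--2). The following is the part of the classification in \cite{Sch}, \S2 that we need.

\begin{proposition}\label{shape}
\textup{(a)} In type III, each $S_i$ is rational and each $C_i$ is an anticanonical cycle of rational curves. If $t$ is the number of triple points, then $D$ is connected with $3t/2$ irreducible components, and $n-t/2=1$. Every $\Gamma$ satisfies $\Gamma'\neq\Gamma$ and
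$$
\deg\shN_\Gamma+\deg\shN_{\Gamma'}=-2,\qquad K_S\cdot(\Gamma+\Gamma')=-2.
$$

\textup{(b)} In type II, after renumbering, $S_1$ is rational and $C_1$ is an elliptic curve. For $i>1$ there is a ruling $f_i\colon S_i\to B_i$ over an elliptic curve, and $C_i$ consists of two disjoint sections or of one elliptic curve of degree two over $B_i$. The pairs $\Gamma\neq\Gamma'$ are curves $C_i^+\subset S_i$ and $C_{i+1}^-\subset S_{i+1}$, one pair for each $1\leq i<n$. Moreover, $S$ contains a $(-1)$-curve.
\end{proposition}

\begin{proof}
We have $K_S\equiv -C$, and no $C_i$ is empty. So each $S_i$ is rational, or ruled over a curve $B_i$ of positive genus. By adjunction, each connected component of $C$ is an elliptic curve or a cycle of rational curves, possibly a single nodal curve. If $S_i$ is rational, then $K_{S_i}\sim-C_i$, and $H^1(\omega_{S_i})=0$ shows that $C_i$ is connected. If not, the fibers of the ruling are trees, so $C_i$ consists of elliptic curves. Their total degree over $B_i$ is two, and $B_i$ is elliptic.

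(a) Some $C_i$ is a cycle. This property passes to every component glued to $S_i$, hence to all, and $D$ is connected. Each component of the normalization of $D$ is a $\PP^1$ with two points over triple points. So there are $3t/2$ of them, $\Gamma'\neq\Gamma$, and $\chi(\O_D)=3t/2-2t$. Now \eqref{conductor} gives $n-t/2=1$. The last two formulas follow from \eqref{T1} and $\deg\shN_\Gamma=-K_S\cdot\Gamma-2$.

(b) Here $C$ and $D$ are disjoint unions of elliptic curves. So $\chi(\O_S)=1$ by \eqref{conductor}, and exactly one $S_i$ is rational. It carries one component of $C$, and the others carry at most two. As $X$ is connected, the $S_i$ form a chain starting at the rational one. By \eqref{T1} we have $K_S^2=C^2=0$. Without $(-1)$-curves, $K_S^2$ would be $8$ or $9$.
\end{proof}

\section{Line bundles and positivity}

For a line bundle $\shL$ on $X$, write $\shL^2$ for the selfintersection number of $\nu^*\shL$. Riemann--Roch on $S$, $C$ and $D$, together with \eqref{conductor}, gives
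\begin{equation}\label{RR}
\chi(\shL)=1+\shL^2/2.
\end{equation}
The next lemma follows the proofs of \cite{Sch}, Propositions 1.2 and 3.1.

\begin{lemma}\label{Pic}
\textup{(a)} The Picard scheme of $X$ is zero-dimensional, and $h^1(\O_X)=h^2(\O_X)\leq 1$.

\textup{(b)} Let $\shM$ be a line bundle on $S$ with $\shM\cdot\Gamma=\shM\cdot\Gamma'$ for all $\Gamma$. Then $\shM^{\otimes 2}$ is numerically equivalent to the pullback of a line bundle on $X$.
\end{lemma}

\begin{proof}
(a) Since $X$ is reduced and connected, a numerically trivial line bundle with a nonzero section is trivial. By \eqref{RR} and duality, every numerically trivial line bundle is therefore $\O_X$ or $\omega_X$. Also $h^1(\O_X)=h^2(\O_X)=h^0(\omega_X)\leq 1$.

(b) The difference of pullbacks $\Pic^0(S)\times\Pic^0(D)\to\Pic^0(C)$ has finite kernel, because its elements glue to numerically trivial line bundles on $X$. Source and target have the same dimension: it is $n$ in type III, and $n-1+h^0(\O_D)$ in type II. So the map is surjective. By assumption, $\shM^{\otimes 2}|_C$ has the same multidegree as the pullback of some line bundle on $D$. After adjusting both by elements of $\Pic^0$, we can glue them.
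\end{proof}

\begin{proposition}\label{positive}
In type II, the surface $X$ is projective. In type III, it carries a line bundle with $\shL^2>0$.
\end{proposition}

\begin{proof}
In type II, choose ample classes on the $S_i$ and rescale them so that the degrees on $C_i^+$ and $C_{i+1}^-$ agree. Then apply Lemma \ref{Pic}. (Compare \cite{Sch}, Proposition 4.1.)

In type III we work with the dual complex, as in \cite{FS}. Its vertices are the $S_i$, its oriented edges are the $\Gamma$, and its triangles are the triple points. It is a connected closed surface, because the $C_i$ are cycles. Its Euler number is $n-t/2=1$, so it is $\RR\PP^2$. A real $1$-cochain is a divisor $c=\sum c_\Gamma\Gamma$ with $c_{\Gamma'}=-c_\Gamma$, and
$$
c^2=\sum_\Gamma c_\Gamma^2\deg\shN_\Gamma+2\sum_{\text{nodes of }C}c_{\Gamma_1}c_{\Gamma_2},
$$
where $\Gamma_1,\Gamma_2$ carry the two branches at the node. Each edge contributes $-2c_\Gamma^2$ to the first sum, which we divide equally between its two triangles. A triangle whose cyclically oriented sides have coefficients $\alpha,\beta,\gamma$ then contributes
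$$
-(\alpha^2+\beta^2+\gamma^2)-2(\alpha\beta+\beta\gamma+\gamma\alpha)=-(\alpha+\beta+\gamma)^2 .
$$
Thus $c^2\leq 0$, with equality only for cocycles. The cocycles are coboundaries, so they form a space of dimension $n-1$.

Hence the classes $\Gamma-\Gamma'$ span a subspace $V_-\oplus V_0$ of $\Pic(S)\otimes\RR$, with $V_-$ negative definite and $\dim V_0\leq n-1$. The intersection form has $n$ positive squares, so $V_-^\perp$ contains a positive definite subspace of dimension $n$. Some nonzero vector in it is orthogonal to $V_0$. By approximation, there is an integral class of positive square orthogonal to all $\Gamma-\Gamma'$. Apply Lemma \ref{Pic} again.
\end{proof}

\section{Using residues to compute the obstruction group}
\label{sec:residues}

A d-semistable normal crossing variety carries a log structure of semistable type, log smooth over the standard log point (\cite{FK}, Theorem 11.7). Fix one on $X$. Let $\Omega$ be the sheaf of relative log differentials and $\Theta$ its dual. The sheaf $\Omega$ is locally free of rank two. It is \'etale locally generated by $\dlog x_1,\ldots,\dlog x_l,dx_{l+1},\ldots,dx_3$, subject to $\sum\dlog x_i=0$. Obstructions to log deformations lie in $H^2(\Theta)$, which is dual to $H^0(\Omega\otimes\omega_X)$.

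We view a section of $\Omega\otimes\omega_X$ as a section of $\Omega^1_S(\log C)\otimes\nu^*\omega_X$. Near a double point it reads $a\dlog x_1+b\,dx_3$. The coefficients $a$ and $b$ are defined on $X$, which gives two gluing conditions:
\begin{enumerate}
\item[(R)] The residues along $\Gamma$ and $\Gamma'$ agree.
\item[(P)] If these residues vanish, the pullbacks of the form to $\Gamma$ and $\Gamma'$ agree.
\end{enumerate}
At a triple point, the form $\sum a_i\dlog x_i$ has residues $a_i+a_j$ along the three branches of $D$, and these add up to zero. Signs play no role in characteristic two.

\begin{proposition}\label{III}
In type III we have $H^0(\Omega\otimes\omega_X)=0$.
\end{proposition}

\begin{proof}
First, $\omega_X$ is trivial. Indeed, a generator of $\omega_{S_i}(C_i)$ has the same nonzero double residue at all nodes of $C_i$, and we scale it to be $1$. The residue forms on $\Gamma$ and $\Gamma'$ then coincide. So they add up to zero, which is the condition for the generators to descend to $\omega_X$.

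Suppose that $\Omega$ has a nonzero section. Its residues are constants $\lambda_\Gamma\in k$. They are not all zero, since rational surfaces have no regular $1$-forms. For each integral curve $G\subset S$ not in $C$, the residue theorem on the normalization of $G$ gives $\sum\lambda_\Gamma(\Gamma\cdot G)=0$. Choose an $\FF_2$-linear map $k\to\FF_2$ that does not kill all $\lambda_\Gamma$, and let $\Delta\neq 0$ be the sum of those $\Gamma$ with $\lambda_\Gamma\mapsto 1$. Then $\Delta$ is stable under $\Gamma\mapsto\Gamma'$, and $\nu(\Delta)$ has zero or two branches at each triple point. Moreover, all $\Delta\cdot G$ are even. The curves $G$ generate the unimodular lattice $\Pic(S)$, so $\Delta\sim 2M$ for some divisor $M$.

Every node of $C$ lies on $\Delta$. For suppose that one does not. Since all $\Delta\cdot\Gamma$ are even, neither does the next node on the same cycle. Nor do the two other nodes over the same triple point. By connectedness no node lies on $\Delta$, which is absurd.

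So $\Delta$ meets every $S_i$, and $\nu(\Delta)$ has two branches at every triple point. It follows that $\nu(\Delta)$ has $t$ irreducible components, while $\Delta$ has $2t$ irreducible components and $t$ nodes. Proposition \ref{shape} gives $K_S\cdot\Delta=-2t$, and adjunction gives $\Delta^2+K_S\cdot\Delta=-2\chi(\O_\Delta)=-2t$. Hence $M^2=0$ and $K_S\cdot M=-t$, and
$$
\chi(\O_S(-M))=n-t/2=1.
$$
Thus $-M$ or $K_S+M$ has a nonzero section. But their doubles are $-\Delta$ and $\Delta-2C$, which on every $S_i$ are negatives of nonzero effective divisors. This is a contradiction.
\end{proof}

In type II, a $(-1)$-curve kills the residues, as in the proof of \cite{Sch}, Theorem 5.2.

\begin{proposition}\label{II}
In type II we have $h^0(\Omega\otimes\omega_X)\leq 1$. If there is a nonzero section, then $n>1$, the section is nonzero on $S_n$, the sheaf $\omega_{S_n}(C_n)$ is trivial, and $C_n$ is irreducible.
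\end{proposition}

\begin{proof}
Let $\eta$ be a section. Its residue along $\Gamma$ is a section of a line bundle of degree zero, so it vanishes everywhere or nowhere. The sheaf $\nu^*\omega_X$ is trivial on smooth rational curves, so the residue theorem applies on them. A $(-1)$-curve meets $C$ transversally in a single point, hence one residue vanishes. If $C_i$ consists of two sections, restriction to a general fiber shows that their residues vanish together. By (R), all residues along the chain vanish.

So $\eta$ is a section of $\Omega^1_S\otimes\nu^*\omega_X$, and it is zero on the rational surface $S_1$. For $i>1$ we have $f_{i*}\Omega^1_{S_i}=\Omega^1_{B_i}$, and $\nu^*\omega_X|_{S_i}$ comes from a line bundle of degree zero on $B_i$. Therefore $\eta|_{S_i}$ lies in a space of dimension at most one. If it is nonzero, then $\nu^*\omega_X|_{S_i}$ is trivial and $\eta|_{S_i}$ is the pullback of a nonzero $1$-form on $B_i$. Such a form is nonzero on every section of the ruling. By (P) and induction, $\eta$ vanishes on $S_1,\ldots,S_{n-1}$. This proves the bound.

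If $\eta\neq 0$, then (P) shows that $\eta$ pulls back to zero on $C_n^-$. So this curve is not a section, and it equals $C_n$.
\end{proof}

A class $\xi\in H^1(\Theta)$ defines a locally trivial log deformation $X_\xi$ over $k[\epsilon]$. We attach the subscript $\xi$ to the induced deformations of sheaves, curves and components.

\begin{proposition}\label{obstructed}
Let $\eta$ be a nonzero section of $\Omega\otimes\omega_X$. Then for some $\xi$ it does not extend to a section of $\Omega_\xi\otimes\omega_\xi$.
\end{proposition}

\begin{proof}
We are in the situation of Proposition \ref{II}. Consider the double curve $E=\nu(C_n)\simeq C_n$. We show that some $\xi$ deforms $E$ nontrivially, and that $\eta$ cannot extend for such a $\xi$.

\emph{Step (i): The curve $E$ moves.} Let $\shK$ be the kernel of the surjection from $\Theta$ to the tangent sheaf $\Theta_E$. In the basis dual to $\dlog x_1,dx_3$ it is $\O_X\oplus(x_1,x_2)$, and the dual of the ideal $(x_1,x_2)$ is $\nu_*\O_S$. So the elements of $\Hom(\shK,\omega_X)$ are forms as above, except that along $E$ the coefficient $b$ need only be defined on $S$. They satisfy (R) everywhere and (P) away from $E$. This is all we used for the bound in Proposition \ref{II}. By duality, $h^2(\shK)\leq 1=h^2(\Theta)$. In the exact sequence
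$$
H^1(\Theta)\lra H^1(\Theta_E)\lra H^2(\shK)\lra H^2(\Theta)\lra 0,
$$
the first map is therefore surjective. Choose $\xi$ with nonzero image.

\emph{Step (ii): If $\eta$ extends, then $E$ does not move.} The residues of an extension $\eta_\xi$ are multiples of $\epsilon$. Smooth fibers and $(-1)$-curves lift to the deformed normalization, as their normal bundles have no $H^1$. So the argument of Proposition \ref{II} shows that these residues vanish.

Write $S_\xi\supset C_\xi$ for the deformation of $S_n\supset C_n$, and put $\shM=\omega_{S_\xi}(C_\xi)$. Since $Rf_{n*}\O_{S_n}=\O_{B_n}$, the ruling deforms to $f\colon S_\xi\to B_\xi$, and $\shM=f^*\shN$ for a line bundle $\shN$ that is trivial modulo $\epsilon$. We have $f_*\Omega^1_{S_\xi}=\Omega^1_{B_\xi}\simeq\O_{B_\xi}$, by the corresponding fact modulo $\epsilon$. So $\eta_\xi$ gives a section of $\shN$ that is nonzero modulo $\epsilon$. Hence $\shM$ is trivial, and we get an exact sequence
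$$
H^1(\O_{S_\xi})\lra H^1(\O_{C_\xi})\lra H^2(\omega_{S_\xi})\lra 0 .
$$
The last two modules are free of rank one over $k[\epsilon]$, so the first map is zero. This map is the tangent map of the isogeny $\Pic^0_{B_\xi}\to\Pic^0_{C_\xi}\simeq C_\xi$. An isogeny with zero tangent map factors through the relative Frobenius. Ours has degree two, so $C_\xi$ is the pullback of $\Pic^0_{B_\xi}$ under the Frobenius of $k[\epsilon]$. The latter factors through $k$. Thus $C_\xi$ is a trivial deformation, contrary to the choice of $\xi$.
\end{proof}

\section{Obstructions and flatness}

Now $k$ is any field of characteristic two. Let $W$ be a Cohen ring for $k$, that is, a complete discrete valuation ring with uniformizer $2$ and residue field $k$. Put $\Lambda=W[[T]]$, with the log structure generated by $T$, and fix a log structure of semistable type on $X$.

We use the following general facts (\cite{KK}, Proposition 3.14; \cite{FK}, \S8). Log smooth deformations of $X$ over Artin local $\Lambda$-algebras are \'etale locally given by $x_1\cdots x_l=T$. The obstruction to extending one across a square-zero ideal $I$ lies in $H^2$ of its log tangent sheaf tensored with $I$. If it vanishes, the extensions form a torsor under the corresponding $H^1$. The deformation functor has a hull $R$. As usual, it follows that $R$ is the quotient of $\Lambda[[u_1,\ldots,u_m]]$, with $m=h^1(\Theta)$, by at most $h^2(\Theta)$ equations.

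\begin{theorem}\label{flat}
The ring $R$ is flat over $\Lambda$. In type III, it is a power series ring over $\Lambda$.
\end{theorem}

\begin{proof}
By Propositions \ref{III} and \ref{II}, applied over $\bar k$, only the case of type II with $h^2(\Theta)=1$ needs an argument. Then $R=\Lambda[[u_1,\ldots,u_m]]/(g)$. By the local criterion for flatness, it suffices to show that $g$ is nonzero modulo $(2,T)$.

Otherwise $R/(2,T)=k[[u_1,\ldots,u_m]]$, and we argue as in the $T^1$-lifting method \cite{Kaw}. Any two classes $\xi,\xi'\in H^1(\Theta)$ come from one deformation over $k[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2)$. Comparing it with the constant extension of $X_\xi$, we get a class in $H^1(\Theta_\xi)$ that reduces to $\xi'$. So $H^1(\Theta_\xi)\to H^1(\Theta)$ is surjective, and the sequence $0\to\Theta\to\Theta_\xi\to\Theta\to 0$ gives $\dim_k H^2(\Theta_\xi)=2$. By duality, $\dim_k H^0(\Omega_\xi\otimes\omega_\xi)=2$. Thus a generator $\eta$ of $H^0(\Omega\otimes\omega_X)$ extends to every $X_\xi$.

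The obstruction to extending $\eta$ is its Lie derivative along $\xi$, an element of $H^1(\Omega\otimes\omega_X)$ that is linear in $\xi$. So it also vanishes for all $\xi$ defined over $\bar k$. This contradicts Proposition \ref{obstructed}.
\end{proof}

The same principle applies to line bundles. For smooth surfaces, compare the flatness of the Picard scheme in \cite{EHS} and \cite{Lie}.

\begin{lemma}\label{extend}
Let $\foX$ be a flat formal deformation of $X$ over a complete local noetherian ring $A$ with residue field $k$, and let $\shL$ be a line bundle on $X$. Then $\shL$ extends to $\foX\otimes_A A'$ for some finite flat local $A$-algebra $A'$ with residue field $k$.
\end{lemma}

\begin{proof}
The functor of extensions of $\shL$ has tangent space $H^1(\O_X)$ and obstructions in $H^2(\O_X)$. By Lemma \ref{Pic}, its hull $A'$ is either $A$ or $A[[v]]/(h)$. The ring $A'\otimes_A k$ is the complete local ring of the Picard scheme of $X$ at $\shL$, so it is artinian. In the second case, $h$ is therefore nonzero in $k[[v]]$. By Weierstrass preparation, $A'$ is finite and free over $A$.
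\end{proof}

\section{Algebraization}

The projective case is now immediate.

\begin{proof}[Proof of the Theorem, part \textup{(i)}]
Projectivity can be checked over $\bar k$, so surfaces without triple points are projective by Proposition \ref{positive}.

Apply Lemma \ref{extend} to the versal log deformation over $R$ and an ample line bundle on $X$. The resulting ring $R'$ is flat over $\Lambda$ by Theorem \ref{flat}. Let $A$ be its quotient by a minimal prime. Then $\Lambda\to A$ is injective. A proper formal $A$-scheme with a line bundle that is ample on the closed fiber is the completion of a projective $A$-scheme (\cite{EGA}, Theorem 5.4.5). So we obtain a projective family $Y$ over $A$, and it is a lifting. The local equations $x_1\cdots x_l=T$ show that $T$ vanishes on the nonsmooth locus of $Y/A$ near the closed fiber, hence on all of it by properness. As $T\neq 0$ in $A$, the generic fiber is smooth.
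\end{proof}

For nonprojective $X$ we look for an ample line bundle on the rigid generic fiber. We use the foundations of the subject: proper formal schemes have proper generic fibers \cite{Lut}; finiteness of coherent cohomology, Stein factorization and GAGA hold for proper rigid spaces (see \cite{Bos}); Serre duality holds for smooth proper ones \cite{vdP}; and proper rigid curves are projective \cite{FM}. The next lemma is the analogue of Kodaira's projectivity criterion for complex surfaces. For the rigid theory of surfaces, see Ueno \cite{Uen} and Mitsui \cite{Mit}.

\begin{lemma}\label{Kodaira}
A smooth proper connected rigid surface $Z$ with an effective divisor $H$ satisfying $H^2>0$ is projective.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Take any connected curve containing its support. The intersection matrix of the components has nonnegative entries off the diagonal, and its largest eigenvalue is positive. By Perron--Frobenius, this eigenvalue has an eigenvector with positive entries. A rational approximation gives an effective divisor $P$, supported on the whole curve, such that $\O_P(P)$ is ample.

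For large $m$, the maps $H^1(\O_Z((m-1)P))\to H^1(\O_Z(mP))$ are surjective, hence eventually bijective. Then all sections of $\O_P(mP)$ lift to $Z$, so $\O_Z(mP)$ is globally generated. The resulting map $Z\to\PP^N$ contracts exactly the curves disjoint from $P$.

There are finitely many such curves, since the locus of positive fiber dimension is a closed analytic subset that misses $P$. Let $Z\to Z'$ be the Stein factorization, so $Z'$ is a projective surface. Add to $P$ the preimages of curves on $Z'$ through the images of the contracted curves. This gives a connected curve that meets every curve on $Z$. Repeating the construction with it, we get a finite map to a projective space. By GAGA, $Z$ is projective.
\end{proof}

\begin{proof}[Proof of the Theorem, part \textup{(ii)}]
By part (i), we may assume that $X$ has type III. Then $R$ is a power series ring over $\Lambda$. So there are formal log deformations over $W$ with $T\mapsto 0$ and with $T\mapsto 2$.

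\emph{Step (i): The lifting.} Take $T\mapsto 0$. The local equations are $x_1\cdots x_l=0$. Modulo each power of $2$, the branches $x_i=0$ are the primary components, so they do not depend on the coordinates. Hence the diagram $S\leftarrow C\to D$ lifts to a diagram of flat formal $W$-schemes. Since $H^2(\O_S)=H^2(\O_D)=0$, ample line bundles extend, and we obtain a diagram $S_W\leftarrow C_W\to D_W$ of flat projective $W$-schemes.

The first arrow is a closed embedding and the second is finite. By \cite{Fer}, Theorem 5.4, the pushout $Y$ of such a diagram of projective schemes is a scheme, and $S_W\to Y$ is finite. The analogue of \eqref{conductor} shows that $Y$ is flat with closed fiber $X$, and of finite type by the Artin--Tate lemma. It is proper because $S_W\to Y$ is finite and surjective.

\emph{Step (ii): The smoothing.} Take $T\mapsto 2$, and let $\foX$ be the resulting formal scheme. Its generic fiber $Z$ is a smooth proper rigid surface over the fraction field $K$ of $W$. It is geometrically connected, as $h^0(\O_X)=1$.

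By Proposition \ref{positive} and Lemma \ref{extend}, after a finite extension of $W$ there is a line bundle $\shL$ on $\foX$ with selfintersection number $d>0$ on the closed fiber. Let $K'$ be the new fraction field. Euler characteristics on the generic and closed fibers agree. So for both $\shM=\shL$ and $\shM=\omega_{\foX}\otimes\shL^\vee$, formula \eqref{RR} gives
$$
\chi(Z_{K'},\shM^{\otimes m})=1+m^2d/2.
$$
By Serre duality, one of the two has a nonzero section on $Z_{K'}$. Its divisor $H$ satisfies $H^2=d$, the second difference of this polynomial. By Lemma \ref{Kodaira}, the surface $Z_{K'}$ is projective. Taking the norm of an ample line bundle, we see that $Z$ is projective.

Choose a flat projective $W$-model $Y'$ of $Z$. By Raynaud's theorem on formal models (\cite{Bos}, \S8.4), after blowing up $Y'$ in its closed fiber, the identity of $Z$ extends to a proper morphism from the completion of $Y'$ to $\foX$. It is an isomorphism on rigid generic fibers, hence a formal modification. Artin's contraction theorem says that such a morphism is the completion of a proper morphism $Y'\to Y$ of algebraic spaces of finite type over $W$, which is an isomorphism over $K$ (\cite{Art}, Theorem 3.1; see \cite{AY} for this use of it). The space $Y$ is flat because its completion is $\foX$, and proper because $Y'\to Y$ is proper and surjective. It is the desired smoothing.
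\end{proof}

\begin{remark}
The same proofs give smoothings in characteristic two. In part (i), take a minimal prime of $R'/2R'$. In part (ii), replace $W$ by $k[[T]]$.
\end{remark}

\section{Can the smoothing always be a scheme?}
\label{sec:example}

It cannot. The mechanism is that of Hironaka's classical example, namely an effective curve that is numerically trivial. Matsumoto \cite{Mat} found that algebraic spaces are likewise needed for good reduction of K3 surfaces. The combinatorial type below is mentioned in \cite{Sch}, Example 2.10. Let $k$ be algebraically closed.

\begin{example}\label{example}
In $\PP^1\times\PP^1$, take two fibers $G_1,G_2$ of one ruling and two fibers $H_1,H_2$ of the other. Blow up a point of $H_1$ outside $G_1\cup G_2$, and then the point over it on the strict transform of $H_1$. Call the result $S_1$, and keep the names for strict transforms. The two exceptional curves $F_1,F_2$ meet, and
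\begin{equation}\label{relation}
H_2\sim H_1+F_1+2F_2.
\end{equation}
In $\PP^2$, take a line $G_1'$ and a smooth conic $G_2'$ meeting transversally in $p_1,p_2$. Blow up two other points of the line and five other points of the conic, and call the result $S_2$. The six curves $H_i,G_i,G_i'$ form an anticanonical divisor $C$ on $S=S_1\amalg S_2$.

Give the node $p_i$ the label $i$. Give $G_i\cap H_j$ the label $1$ if $i=j$, and $2$ otherwise. Choose isomorphisms $H_1\simeq H_2$ and $G_i\simeq G_i'$ that preserve labels. They define a map $C\to D$, where $D=D_0\cup D_1\cup D_2$ consists of three projective lines meeting in two points like coordinate axes. Here $D_0$ is the image of $H_1$, and $D_i$ is that of $G_i$. The pushout is a proper scheme \cite{Fer}. It has normal crossings with two triple points, numerically trivial dualizing sheaf, and $\chi(\O)=2+(3-4)=1$.

By \eqref{T1}, the sheaf $\shT^1$ has degrees $0,1,1$ on $D_0,D_1,D_2$. A nonzero section over $D_0$ extends to $D$. The extension has one simple zero $q_i\in D_i$ for $i=1,2$, and these are not triple points. Blow up $S_2$ in the two points over $q_1,q_2$, and glue as before. This replaces $\shT^1$ by $\shT^1(-q_1-q_2)\simeq\O_D$. We have constructed a d-semistable normal crossing Enriques surface $X$.
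\end{example}

\begin{proposition}
No smoothing of the surface $X$ in Example \ref{example} is a scheme.
\end{proposition}

\begin{proof}
Suppose that the scheme $Y$ is a smoothing. After a base change, which may enlarge $k$, its base is a complete discrete valuation ring $V$ with uniformizer $\pi$ and algebraically closed residue field.

We first show that $Y$ is $\QQ$-factorial. Suppose that $Y\otimes V/\pi^m$ is \'etale locally given by $x_1\cdots x_l=0$, as is the case for $m=1$. Then $Y\otimes V/\pi^{m+1}$ is locally given by $x_1\cdots x_l=\pi^m g$. Modulo $\pi^m$, the coordinates $x_1,\ldots,x_l$ are unique up to units and order, since they define the primary components. So coordinate changes lift to the trivial deformation over $V/\pi^{m+1}$, and the functions $g$ define a global section of $\shT^1_X$. If this section is zero, we pass from $m$ to $m+1$.

The process stops, because a power of $\pi$ annihilates the subscheme defined by the Jacobian ideal of $Y/V$. So we reach a nonzero section of $\shT^1_X\simeq\O_D$, and it vanishes nowhere. The complete local rings of $Y$ at closed points of $D$ are thus
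$$
V[[x_1,x_2,x_3]]/(x_1\cdots x_l-\pi^m).
$$
They are normal. The substitution $x_i=y_i^m$ for $i\leq l$ embeds them as finite subrings in the regular rings given by $y_1\cdots y_l=\pi$. Taking norms, we see that their class groups are torsion. Hence $Y$ is normal and $\QQ$-factorial.

Now choose an affine open neighborhood $U\subset Y$ of the image of $F_1\cap F_2$. Its complement has pure codimension one, so it is the support of an effective Cartier divisor $P$. This divisor contains neither $\nu(F_1)$ nor $\nu(F_2)$. It meets both, because $U$ contains no proper curve. So $P\cdot(F_1+2F_2)>0$. But $H_1$ and $H_2$ map isomorphically onto the same curve in $X$, and \eqref{relation} gives $P\cdot(F_1+2F_2)=0$.
\end{proof}

\end{document}
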